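# A Short Proof of the Characterisation of Distributability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek, Goltz and Schicke-Uffmann showed that a finitary plain structural conflict net is distributable exactly when it has no fully reachable pure M. We give a short, self-contained proof, based on a new implementation with four kinds of transitions. The implementation is correct up to branching ST-bisimilarity with explicit divergence, and it is finite for finite nets.

## 1. Introduction

The purpose of this paper is to give a simple explanation of which Petri nets can be implemented by sequential components that communicate asynchronously. Van Glabbeek, Goltz and Schicke-Uffmann [GGS12, GGS13] identified a single obstruction, the *fully reachable pure* M. It consists of three simultaneously enabled transitions, of which the middle one shares a preplace with each of the outer two, while the outer two share none. Their characterisation holds for every equivalence between step failures equivalence and branching ST-bisimilarity with explicit divergence.

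It is easy to see that an M is an obstruction. The difficulty lies in implementing all nets without one. The *conflict replicating implementation* of [GGS13] lets conflicting transitions negotiate where they will be executed, and undoes the negotiation afterwards. With its macros expanded it has eighteen kinds of transitions. Its verification uses a purpose-built proof method, normal forms of signed multisets, and fourteen invariants. A further argument is needed to turn it into a distributed net.

We avoid the negotiation. In a net without an M, conflict is an equivalence relation on the transitions enabled at any reachable marking. We let a silent *dispatcher* keep the marking and hand out enabled transitions, one at a time, to sequential *workers*. It obeys one rule: two transitions go to the same worker iff they are in conflict. The choice within a class is thereby left to the environment, and different classes run concurrently. Nothing is taken back from a worker until that worker has completed an action. The states of this system can be written down explicitly, and the bisimulation can be read off from them.

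Sections 2–4 and 5.1 recall the setting and prove the easy direction, following [GGS08, GGS13]. The new material is the construction in Section 5.2 and its verification in Section 6. No result from the literature is used without proof.

## 2. Basic Notions

A *multiset* over a set $X$ is a function $X\to\mathbb N$. Sum, difference and $\le$ are pointwise. Sets are regarded as multisets, and in sums and differences we write $x$ for $\{x\}$. We fix a set $\mathrm{Act}$ of visible actions and a silent action $\tau\notin\mathrm{Act}$.

**Definition 2.1.** A *net* $N=(S,T,F,M_0,\ell)$ has disjoint sets $S$ of places and $T$ of transitions, arc weights $F:(S\times T)\cup(T\times S)\to\mathbb N$, an initial marking $M_0$, and a labelling $\ell:T\to\mathrm{Act}\cup\{\tau\}$. A *marking* is a multiset of places.

The *preset* and *postset* of $t\in T$ are the multisets given by ${}^\bullet t(s)=F(s,t)$ and $t^\bullet(s)=F(t,s)$. Presets, postsets and labels extend additively to finite multisets of transitions. A non-empty finite multiset $G$ of transitions is a *step enabled at* $M$ if ${}^\bullet G\le M$. Firing it yields $M-{}^\bullet G+G^\bullet$. The markings obtained from $M_0$ by firing finitely many steps are *reachable*.

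We write $E(M)$ for the set of transitions enabled at $M$. Transitions $t,u$, possibly equal, are *concurrent*, written $t\smile u$, if some reachable marking enables the step $t+u$. We write $t\sim u$ if $t$ and $u$ have a common preplace, again allowing $t=u$. Note that finitely many members of $E(M)$ with pairwise disjoint presets are enabled together at $M$.

**Definition 2.2.** A net is

- *plain* if $\ell$ is injective and never takes the value $\tau$;
- a *structural conflict net* if $t\smile u$ implies $t\not\sim u$;
- *finitary* if all presets of transitions are non-empty, and $M$ and $E(M)$ are finite for every reachable $M$.

A finitary net may be infinite and unbounded. As in [GGS13], implementations are not required to be plain or finitary.

## 3. Semantic Equivalences

Write $M\xrightarrow{\alpha}M'$ if firing one transition labelled $\alpha$ leads from $M$ to $M'$. For $\sigma\in\mathrm{Act}^*$, write $M\overset{\sigma}{\Longrightarrow}M'$ if there is a sequence of such moves whose visible labels spell $\sigma$. A bare $\Longrightarrow$ denotes zero or more $\tau$-moves, and a state without $\tau$-moves is *stable*. A marking *enables* a multiset $A$ of visible actions if it enables a step $G$ with $\ell(G)=A$.

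**Definition 3.1.** Let $\sigma\in\mathrm{Act}^*$ and let $X$ be a finite set of multisets over $\mathrm{Act}$. Then $\langle\sigma,X\rangle$ is a *step failure pair* of a net if $M_0\overset{\sigma}{\Longrightarrow}M$ for some stable $M$ that enables no member of $X$. Nets with the same step failure pairs are *step failures equivalent*, written $\approx_{\mathscr F}$.

The finer equivalence observes the start and the end of each visible action separately.

**Definition 3.2.** An *ST-marking* is a pair $(M,U)$ of a marking and a finite sequence of visible transitions, those in progress. The initial one is $(M_0,\epsilon)$. There are three kinds of moves:

- $(M,U)\xrightarrow{a^+}(M-{}^\bullet t,\,Ut)$ if $t\in E(M)$ and $\ell(t)=a\in\mathrm{Act}$;
- $(M,U)\xrightarrow{a^{-n}}(M+t^\bullet,\,U^{-n})$ if the $n$th member $t$ of $U$ has label $a$, where $U^{-n}$ is $U$ without that member;
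- $(M,U)\xrightarrow{\tau}(M',U)$ if $M\xrightarrow{\tau}M'$.

**Definition 3.3.** Two nets are *branching ST-bisimilar with explicit divergence*, written $\approx^\Delta_{bSTb}$, if some relation $\mathcal B$ between their ST-markings relates the initial ones and satisfies the following clauses, and their mirror images, whenever $m_1\mathrel{\mathcal B}m_2$.

1. If $m_1\xrightarrow{\eta}m_1'$, then there are $m_2^\dagger,m_2'$ with $m_2\Longrightarrow m_2^\dagger$, $\;m_1\mathrel{\mathcal B}m_2^\dagger$ and $m_1'\mathrel{\mathcal B}m_2'$, such that either $m_2^\dagger\xrightarrow{\eta}m_2'$, or $\eta=\tau$ and $m_2^\dagger=m_2'$.
2. For each infinite $\tau$-path from $m_1$ whose states are all related to $m_2$, there is an infinite $\tau$-path from $m_2$ such that all states of the first path are related to all states of the second.

**Proposition 3.4.** *If $N_1\approx^\Delta_{bSTb}N_2$, then $N_1\approx_{\mathscr F}N_2$.*

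*Proof.* Let the stable marking $M_1$ witness a step failure pair $\langle\sigma,X\rangle$ of $N_1$. Replacing each visible move $a$ on the way to $M_1$ by $a^+a^{-1}$ gives a path to $(M_1,\epsilon)$. By Clause 1, $N_2$ has a path with the same visible labels to a related state $(M_2,\epsilon)$.

Since $M_1$ is stable, all states reached from $(M_2,\epsilon)$ by $\tau$-moves are related to $(M_1,\epsilon)$, and by Clause 2 such moves cannot go on forever. So we may take $M_2$ stable. Ending a transition only adds tokens, so each $a^{-1}$ on the path can be moved to just after its $a^+$. Hence $N_2$ reaches $M_2$ by $\overset{\sigma}{\Longrightarrow}$.

Suppose $M_2$ enables $a_1+\dots+a_n\in X$. Then $(M_2,\epsilon)$ can perform $a_1^+\cdots a_n^+$, and $(M_1,\epsilon)$ must match this. It does so without $\tau$-moves, because $M_1$ is stable and starts only remove tokens. Thus $M_1$ enables $a_1+\dots+a_n$, a contradiction. So $\langle\sigma,X\rangle$ is a step failure pair of $N_2$. The converse is symmetric. ∎

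## 4. Distributed Systems

We use both models of distributed systems from [GGS13]. Our implementations belong to the narrower class, and the impossibility result holds for the wider one.

**Definition 4.1.** A *sequential component* is a net with three disjoint sets of places $I$, $O$ and $Q$, its *input*, *output* and *control* places, such that

- no transition consumes from $O$;
- $Q$ initially holds exactly one token, and every transition takes exactly one token from $Q$ and puts exactly one into $Q$.

Consider a family of sequential components in which any element common to two components lies in $I\cup O$ for both, but not in $I$ for both. The union of such a family, with the initial markings added, is an *LSGA net* (locally sequential, globally asynchronous).

**Definition 4.2.** A net is *distributed* if its places and transitions can be assigned locations so that every transition has the same location as its preplaces, and concurrent transitions never have the same location.

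**Lemma 4.3.** *All LSGA nets are distributed.*

*Proof.* A place from which a component consumes is either private to it or one of its input places. So at most one component consumes from any given place. Locate each transition at its component, and each place at the component that consumes from it, or anywhere if there is none. The control places of a component are private and always hold one token in total. Every transition of the component needs that token, so no two of them are concurrent. ∎

## 5. Distributable Systems

**Definition 5.1.** A net is *distributable up to* an equivalence $\approx$ if it is $\approx$-equivalent to a distributed net.

### 5.1. Characterising distributability

**Definition 5.2.** A *fully reachable pure* M consists of transitions $t,u,v\in E(M)$, for some reachable $M$, with $t\sim u$, $\;u\sim v$ and $t\not\sim v$.

**Theorem 5.3.** *A plain structural conflict net $N$ with a fully reachable pure* M *is not distributable up to $\approx_{\mathscr F}$.*

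*Proof.* Take $t,u,v,M$ as in Definition 5.2. Let $a,b,c$ be the labels of $t,u,v$, and let $M_0\overset{\sigma}{\Longrightarrow}M$. As $N$ is plain, $M$ is stable and is the only marking reached by $\sigma$. It enables $a+c$ and $b$. As $N$ is a structural conflict net, it enables neither $a+b$ nor $b+c$. So $\langle\sigma,\{a+b,\,b+c\}\rangle$ is a step failure pair of $N$, while $\langle\sigma,\{a+c\}\rangle$ and $\langle\sigma,\{b\}\rangle$ are not.

Any $N'\approx_{\mathscr F}N$ therefore has a reachable marking that enables $a+c$ and $b$, but neither $a+b$ nor $b+c$. Let $t'+v'$ and $u'$ be steps enabled there, with $t',u',v'$ labelled $a,b,c$. Since $t'+u'$ and $u'+v'$ are not enabled, $t'\sim u'\sim v'$. If $N'$ were distributed, $t'$ and $v'$ would thus have the same location, although $t'\smile v'$. ∎

For the converse, we use the absence of M's only in the following form.

**Observation 5.4.** *In a finitary net without a fully reachable pure* M, *the relation $\sim$ is an equivalence on $E(M)$ for each reachable $M$.*

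Indeed, $\sim$ is symmetric, it is reflexive because presets are non-empty, and Definition 5.2 describes precisely a failure of transitivity.

### 5.2. The dispatcher implementation

From here through Theorem 6.5, $N=(S,T,F,M_0,\ell)$ is a finitary plain structural conflict net without a fully reachable pure M.

Let $k\in\mathbb N\cup\{\infty\}$ be the supremum of the sizes of the steps enabled at reachable markings of $N$. The set of *workers* is $W=\{i\in\mathbb N\mid 1\le i\le k\}$. An *entry* is a pair $x=(i,u)\in W\times T$, read as "worker $i$ may execute $u$". We put ${}^\bullet x={}^\bullet u$ and $x^\bullet=u^\bullet$, and extend this additively to finite sets and sequences of entries.

**Definition 5.5.** A *table* is a finite set $P$ of entries such that
$$i=j\iff u\sim v\qquad\text{for all }(i,u),(j,v)\in P.$$
We write $P_i$ for the set of entries of $P$ with worker $i$.

Subsets of tables are tables. Since $u\sim u$, each transition occurs at most once in a table.

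**Definition 5.6.** The *dispatcher implementation* $\mathcal D(N)$ has a location $0$, the dispatcher, and a location for each worker. Below, $P$ ranges over tables and $x=(i,u)$ over entries.

- Location $0$ has the places of $S$ and new places $\mathsf{key}$, $\mathsf{table}_P$ and $\mathsf{done}_x$.
- Location $i$ has new places $\mathsf{idle}_i$, $\mathsf{wait}_i$, $\mathsf{permit}_x$ and, for $x\in P$, $\mathsf{order}_{P,x}$.

We abbreviate $\sum_{x\in X}\mathsf{permit}_x$ to $\mathsf{permit}(X)$, and similarly for the other places. The initial marking is $M_0+\mathsf{key}+\mathsf{table}_\emptyset+\mathsf{idle}(W)$. The transitions are as follows.

| Transition | Exists if | At | Preset | Postset |
|---|---|---|---|---|
| $\mathsf{offer}_{P,x}$ | $x\notin P$ and $P+x$ is a table | $0$ | $\mathsf{key}+\mathsf{table}_P+{}^\bullet x$ | $\mathsf{key}+\mathsf{table}_{P+x}+{}^\bullet x+\mathsf{permit}_x$ |
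| $\mathsf{execute}_x$ | always | $i$ | $\mathsf{idle}_i+\mathsf{permit}_x$ | $\mathsf{wait}_i+\mathsf{done}_x$ |
| $\mathsf{collect}_{P,x}$ | $x\in P$ | $0$ | $\mathsf{key}+\mathsf{table}_P+\mathsf{done}_x+{}^\bullet x$ | $\mathsf{key}+\mathsf{order}_{P,x}$ |
| $\mathsf{clear}_{P,x}$ | $x\in P$ | $i$ | $\mathsf{wait}_i+\mathsf{order}_{P,x}+\mathsf{permit}(P_i-x)$ | $\mathsf{idle}_i+\mathsf{table}_{P-P_i}+x^\bullet$ |

The label of $\mathsf{execute}_x$ is $\ell(u)$. All other labels are $\tau$.

The dispatcher offers an enabled transition without removing its tokens, and records the offer in the table. A worker uses one of its permits, reports, and waits. The dispatcher then removes the consumed tokens and passes the table to that worker. The worker discards its unused permits, which the table lists, and returns the shortened table along with the produced tokens. The table is passed only to workers that have finished, so the dispatcher is never held up by an action in progress.

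**Example 5.7.** Let $t$ consume $p$, let $u$ consume $p+q$, and let $v$ move a token from $r$ to $q$. Initially $p$ and $r$ are marked. Suppose the dispatcher offers $(1,t)$ and $(2,v)$. Once $v$ has been executed, collected and cleared, $u$ can be offered, and Definition 5.5 sends it to worker 1. If that worker is still idle, it now presents the choice between $t$ and $u$. If it has started $t$, the new permit cannot be used and will be cleared later. The dispatcher need not know which case applies.

**Proposition 5.8.** *$\mathcal D(N)$ is an LSGA net. It is finite if $N$ is.*

*Proof.* Form one component from each location. Its control places are $\{\mathsf{key}\}$ for the dispatcher and $\{\mathsf{idle}_i,\mathsf{wait}_i\}$ for worker $i$. The other places of the location are its input places. Add, as initially empty output places, those postplaces of its transitions that lie at other locations. Every transition consumes only from its own location, takes and returns one control token there, and touches no other control place. So Definition 4.1 is met.

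No transition of $N$ is concurrent with itself, so $k\le|T|$. If $N$ is finite, there are thus finitely many workers, entries and tables. ∎

## 6. The Correctness Proof

We describe the states of $\mathcal D(N)$ by five data: a marking $M$ of $N$, the current table $P$, the entries $U$ in progress, the entries $D$ that are finished but not yet cleared, and the set $Z$ of those among them that have been collected.

**Definition 6.1.** A *configuration* is a tuple $c=(M,P,U,D,Z)$ in which

- $M$ is a reachable marking of $N$, and $P$ is a table whose transitions all lie in $E(M)$;
- $U$ is a sequence and $D$ a set of entries of $P$, and no worker occurs twice in $U$ and $D$ taken together;
- $Z\subseteq D$ and $|Z|\le1$.

A worker is *free* if it occurs in neither $U$ nor $D$.

The transitions in $U$ and $D$ are enabled at $M$. They belong to different workers, so their presets are disjoint. Hence every configuration satisfies
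$${}^\bullet U+{}^\bullet D\le M.\tag{1}$$

A configuration determines an ST-marking of each net. For $N$ it is
$$\mathrm{spec}(c)=\big(M-{}^\bullet U-{}^\bullet D+D^\bullet,\ \ U\text{ with each }(i,u)\text{ replaced by }u\big).$$
For $\mathcal D(N)$ it is $\mathrm{impl}(c)$. Its sequence is $U$ with each $x$ replaced by $\mathsf{execute}_x$, and its marking is
$$\begin{aligned}
&(M-{}^\bullet Z)+\mathsf{key}+\mathsf{permit}(P-U-D)+\mathsf{done}(D-Z)\\
&\quad+\mathsf{idle}(\text{free workers})+\mathsf{wait}(\text{workers in }D)+
\begin{cases}\mathsf{table}_P&\text{if }Z=\emptyset,\\ \mathsf{order}_{P,x}&\text{if }Z=\{x\}.\end{cases}
\end{aligned}$$
The configuration $(M_0,\emptyset,\epsilon,\emptyset,\emptyset)$ yields the two initial ST-markings.

We define moves $c\xrightarrow{\eta}c'$ of a configuration $c=(M,P,U,D,Z)$ by five rules, in which $x=(i,u)$ and $a=\ell(u)$.

| Rule | Condition | $\eta$ | $c'$ |
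|---|---|---|---|
| start | $x\in P$ and $i$ is free | $a^+$ | $(M,\,P,\,Ux,\,D,\,Z)$ |
| end | $x$ is the $n$th member of $U$ | $a^{-n}$ | $(M,\,P,\,U^{-n},\,D+x,\,Z)$ |
| offer | $Z=\emptyset$, $\;u\in E(M)$, $\;x\notin P$, $\;P+x$ is a table | $\tau$ | $(M,\,P+x,\,U,\,D,\,\emptyset)$ |
| collect | $Z=\emptyset$ and $x\in D$ | $\tau$ | $(M,\,P,\,U,\,D,\,\{x\})$ |
| clear | $Z=\{x\}$ | $\tau$ | $(M-{}^\bullet x+x^\bullet,\,P-P_i,\,U,\,D-x,\,\emptyset)$ |

**Lemma 6.2.** *Each $c'$ above is a configuration. The moves of $\mathrm{impl}(c)$ are exactly the moves $\mathrm{impl}(c)\xrightarrow{\eta}\mathrm{impl}(c')$ with $c\xrightarrow{\eta}c'$.*

*Proof.* The first claim is immediate except for *clear*. There the new marking is reachable because $u\in E(M)$. The transitions in $P-P_i$ share no preplace with $u$, so they stay enabled. The entries of $U$ and $D-x$ have workers other than $i$, so they lie in $P-P_i$.

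For the second claim, we determine which moves are possible at $\mathrm{impl}(c)$.

- Starting $\mathsf{execute}_x$ needs $\mathsf{idle}_i$ and $\mathsf{permit}_x$. The first is marked iff $i$ is free. In that case the second is marked iff $x\in P$.
- The transitions that can end are the $\mathsf{execute}_x$ with $x$ in $U$.
- Both $\mathsf{offer}_{P',x}$ and $\mathsf{collect}_{P',x}$ need $\mathsf{table}_{P'}$, which is marked iff $P'=P$ and $Z=\emptyset$. The marking on $S$ is then $M$. So the former is enabled iff moreover $u\in E(M)$. The latter is enabled iff moreover $x\in D$, since this implies ${}^\bullet x\le M$.
- $\mathsf{clear}_{P',x}$ needs $\mathsf{order}_{P',x}$, which is marked iff $P'=P$ and $Z=\{x\}$. Then $x\in D$, and $x$ is the only entry of worker $i$ in $U$ or $D$. So $\mathsf{wait}_i$ and all of $\mathsf{permit}(P_i-x)$ are marked as well.

These are the conditions of the five rules. In each case the effect of the move, as given by Definition 5.6, turns $\mathrm{impl}(c)$ into $\mathrm{impl}(c')$. For *clear* this uses that $i$ becomes free and that
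$$(P-U-D)-(P_i-x)=(P-P_i)-U-(D-x).\qquad∎$$

**Lemma 6.3.** *Let $c\xrightarrow{\eta}c'$. If $\eta=\tau$, then $\mathrm{spec}(c)=\mathrm{spec}(c')$. Otherwise $\mathrm{spec}(c)\xrightarrow{\eta}\mathrm{spec}(c')$.*

*Proof.* The rules *offer* and *collect* leave $M$, $U$ and $D$ unchanged. In *clear*, the changes to $M$ and $D$ cancel in $M-{}^\bullet D+D^\bullet$. For *start*, inequality (1) for $c'$ gives ${}^\bullet u\le M-{}^\bullet U-{}^\bullet D$. So $u$ can start at $\mathrm{spec}(c)$, and this leads to $\mathrm{spec}(c')$. For *end*, moving $x$ from $U$ to $D$ deletes the $n$th member of the sequence and adds $u^\bullet$ to the marking, as required. ∎

It remains to show that the silent activity stops, and that every move of $N$ is then available.

**Lemma 6.4.** *Let $c$ be a configuration.*

(a) *There is no infinite sequence of $\tau$-moves from $c$.*

(b) *If $c$ is stable and $\mathrm{spec}(c)\xrightarrow{\eta}m$, then $c\xrightarrow{\eta}c'$ for some $c'$ with $\mathrm{spec}(c')=m$.*

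*Proof.* (a) We have $|P|\le|E(M)|<\infty$, so
$$\big(\,2|D|-|Z|,\ \ |E(M)|-|P|\,\big)$$
is a pair of natural numbers. The rules *collect* and *clear* decrease its first component. The rule *offer* keeps the first and decreases the second. So the pair decreases lexicographically with each $\tau$-move.

(b) Neither *clear* nor *collect* applies, so $Z=D=\emptyset$. We claim that every $u\in E(M)$ occurs in $P$. Suppose that $u$ does not.

- Assume $u\sim v$ for some $(i,v)\in P$. For every $(j,w)\in P$, Observation 5.4 and Definition 5.5 give $u\sim w\iff v\sim w\iff i=j$. So $P+(i,u)$ is a table.
- Otherwise, choose one transition from each non-empty $P_j$. These transitions and $u$ have pairwise disjoint presets, so together they form a step enabled at $M$. Hence fewer than $k$ workers occur in $P$. For a worker $i$ that does not occur, $P+(i,u)$ is a table.

In both cases *offer* applies, contradicting stability. This proves the claim.

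As $N$ is plain, $\eta\ne\tau$. If $\eta=a^{-n}$, apply *end* to the $n$th member of $U$. Otherwise the move starts a transition $u$ with ${}^\bullet u\le M-{}^\bullet U$. By the claim, $(i,u)\in P$ for some $i$. If $U$ contained an entry $(i,v)$, we would have both $u\sim v$ and ${}^\bullet u+{}^\bullet v\le M$, which is impossible in a structural conflict net. So $i$ is free, and *start* applies to $(i,u)$. In either case $\mathrm{spec}(c')=m$. ∎

**Theorem 6.5.** $\mathcal D(N)\approx^\Delta_{bSTb}N$.

*Proof.* Relate $\mathrm{impl}(c)$ to $\mathrm{spec}(c)$ for every configuration $c$. This relates the initial ST-markings. By Lemmas 6.2 and 6.3, each visible move of $\mathrm{impl}(c)$ is matched by a move of $\mathrm{spec}(c)$, and each $\tau$-move is matched by standing still.

Conversely, let $\mathrm{spec}(c)\xrightarrow{\eta}m$. By Lemma 6.4(a), $c\Longrightarrow c^\dagger$ for some stable $c^\dagger$, and $\mathrm{spec}(c^\dagger)=\mathrm{spec}(c)$ by Lemma 6.3. Lemma 6.4(b) gives $c^\dagger\xrightarrow{\eta}c'$ with $\mathrm{spec}(c')=m$. By Lemma 6.2,
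$$\mathrm{impl}(c)\Longrightarrow\mathrm{impl}(c^\dagger)\xrightarrow{\eta}\mathrm{impl}(c'),$$
which is the match required by Clause 1 of Definition 3.3.

Clause 2 holds vacuously in both directions. The net $N$ has no $\tau$-moves, and $\mathrm{impl}(c)$ has no infinite $\tau$-path by Lemmas 6.2 and 6.4(a). ∎

The characterisation of [GGS13] follows.

**Corollary 6.6.** *Let $N$ be a finitary plain structural conflict net, and let $\approx$ be $\approx^\Delta_{bSTb}$, $\approx_{\mathscr F}$, or any equivalence between them. The following are equivalent.*

1. *$N$ has no fully reachable pure* M.
2. *$N\approx N'$ for some LSGA net $N'$, which is finite if $N$ is.*
3. *$N$ is distributable up to $\approx$.*

*Proof.* By Proposition 3.4, ${\approx^\Delta_{bSTb}}\subseteq{\approx}\subseteq{\approx_{\mathscr F}}$ in all cases. So Proposition 5.8 and Theorem 6.5 give $1\Rightarrow2$, Lemma 4.3 gives $2\Rightarrow3$, and Theorem 5.3 gives $3\Rightarrow1$. ∎

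**Remark 6.7.** If all arcs of $N$ have weight 1, so do those of $\mathcal D(N)$. If $N$ is one-safe, so is $\mathcal D(N)$, by Lemma 6.2 and the form of $\mathrm{impl}(c)$.

Moreover, $\mathcal D(N)$ has $k+1$ locations, while any distributed $N'\approx_{\mathscr F}N$ needs at least $k$. To see this, let $N$ enable a step $G$ after $\sigma$. Then $\langle\sigma,\emptyset\rangle$ is a step failure pair of $N$ and $\langle\sigma,\{\ell(G)\}\rangle$ is not. So a reachable marking of $N'$ enables $\ell(G)$, which takes $|G|$ locations.

## 7. Conclusion

We have derived the characterisation of distributable nets from a construction with four kinds of transitions and one description of its states. The result is an LSGA net by inspection, and the bisimulation is given directly on ST-markings. Reversible transitions, signed multisets, split semantics and essentially distributed nets, all of which enter the proof in [GGS13], are no longer needed.

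This simplicity has a price in two respects on which the theorem is silent. A finite net may have exponentially many tables, up to $(k+1)^{|T|}$, whereas the conflict replicating implementation has polynomial size. Also, all bookkeeping passes through one location, whereas [GGS13] keeps it local. Neither construction preserves causality in full.

On the other hand, the dispatcher handles only enabled transitions, and this matters for some infinite nets. Let $t_n$ consume $p+s_n$ and produce $p+s_{n+1}$, for $n\in\mathbb N$, with initial marking $p+s_0$. This net is finitary as defined in [GGS13], although it fails the sufficient structural criterion given there. After executing $t_0$, its conflict replicating implementation can fire a silent $\mathsf{fetch}$ transition for each of the infinitely many posttransitions of $p$, and so diverges. Theorem 6.5 covers such nets too.

The closest earlier work is [GGS12, GGS13], which settled a conjecture from [GGS08]. Besides the statement, the definitions and the arguments for Proposition 3.4, Lemma 4.3 and Theorem 5.3, we owe two ideas to these papers. One is to execute conflicting transitions through copies on a common location. The other is to use the absence of M's as transitivity of conflict among enabled transitions. Schicke, Peters and Goltz [SPG11] mention an earlier unpublished proof using an infinite implementation, which we have not seen.

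The pattern of Section 6 is also known: silent moves preserve an abstract state and terminate, and stable states offer everything the specification does. It is the cones and foci strategy of Groote and Springintveld [GS01], and a version of it opens Section 6 of [GGS13].

Central coordination is a familiar device. It appears, for instance, in the engine of Basu, Bidinger, Bozga and Sifakis [BBBS08], and Katoen and Peled [KP13] use a scheduler to coordinate agents that make local choices in a net. A construction from Best and Darondeau [BD11], discussed in [GGS13], resolves all choices silently on one location and thereby loses branching time. Our dispatcher decides only where each choice will be made, which is why branching time is preserved.
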